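\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\lp}{\mathbb{LP}}
\newcommand{\g}{\mathfrak V}
\newcommand{\h}{\mathfrak W}
\newcommand{\M}{\mathfrak M}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{definition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Exa}[subsection]{Example}

\begin{document}

\title[Linked projective spaces and limits of divisors]
{Linked projective spaces and limits of divisors: a short proof}
\author{Claude}
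\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Esteves, Santos and
Vital. It says that the linked projective space $\lp(\g)$ of a pure exact
finitely generated linked net $\g$ of dimension $r+1$ is a reduced local
complete intersection of pure dimension $r$; that it maps to $\Hilb_X$ when
$\g$ consists of sections of an exact maximal linked net of line bundles on
$X$; and that the image is the limit of the divisors of a degenerating linear
series when $\g$ comes from one. We observe that the sources of a linked net of
dimension~1 form a chain. One system of equations along that chain then gives
both the local structure of $\lp(\g)$ and the flatness of the family of
divisors. The assertions about $\Hilb_X$ require the components of $X$ to be
geometrically integral, as they are over an algebraically closed field. We show
by an example that the morphism may not exist otherwise, and prove what remains
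true in that case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this note is to prove, from the definitions and in a few pages, the
description given by Esteves, Santos and Vital \cite{II} of the limits of the
divisors in a degenerating family of linear series.

The divisors of a linear series form a projective space. When the underlying
variety degenerates to a reducible scheme $X$, the series acquires infinitely
many limits, and in general no single one accounts for all the limit divisors.
For curves of compact type, Eisenbud and Harris \cite{EH} kept one limit per
component. Osserman \cite{Os} kept the intermediate ones as well, together with
the maps among them. For curves with two components and one node, these richer
data were related to limits of divisors by Esteves and Osserman \cite{EO}, at
the level of cycles, and by Santana Rocha, at the level of subschemes; see
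\cite[\S1]{II}.

The general case is the subject of \cite{I,II}. There the limits of the series
are assembled into a triple $\mathfrak g=(Q,\mathfrak L,\g)$, where
\begin{enumerate}
\item[(a)] $Q$ is a $\Z^n$-quiver;
\item[(b)] $\mathfrak L$ is an exact maximal linked net of line bundles on $X$
over $Q$;
\item[(c)] $\g\subseteq H^0(X,\mathfrak L)$ is a pure exact finitely generated
linked net.
\end{enumerate}
All these terms are defined below. The subrepresentations $\h\subseteq\g$ of
pure dimension~1 are parameterized by a scheme $\lp(\g)$, and the sections in
such a $\h$ cut out a subscheme $Z(\h)\subseteq X$. We prove the following.

\begin{theorem}\label{main}
Let $\g$ be a pure exact finitely generated linked net of dimension $r+1\geq1$
over a $\Z^n$-quiver $Q$ and an arbitrary field $k$.
\begin{enumerate}
\item The scheme $\lp(\g)$ is a reduced local complete intersection of pure
dimension $r$, and its irreducible components are rational.
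\end{enumerate}
Suppose moreover that $\mathfrak g=(Q,\mathfrak L,\g)$ satisfies (a)--(c) for a
reduced projective $k$-scheme $X$ with geometrically integral irreducible
components.
\begin{enumerate}
\item[(2)] The rule $\h\mapsto Z(\h)$ defines a morphism $\lp(\g)\to\Hilb_X$.
\item[(3)] If $\mathfrak g$ arises from a linear series $(L_\eta,V_\eta)$ along
a regular smoothing of $X$, the image of this morphism is the limit of
$\p(V_\eta)$ in $\Hilb_X$, with its reduced structure.
\end{enumerate}
\end{theorem}

This is the content of \cite{II}, Thms.~6.4 and 8.2, Prop.~10.9 and Thm.~10.12,
with one difference. The hypothesis on the components of $X$, which is vacuous
for $k$ algebraically closed, is not stated there. It cannot be dropped:
Example~\ref{example} shows that (2) fails for a real plane cubic. For
arbitrary $X$ we prove that the morphism exists on an open subscheme containing
all the $k$-points, and that the images of those points are exactly the limits
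of divisors obtained without extending the residue field; see
Theorems~\ref{hilb} and \ref{limit}.

Here is how the proof goes. Lift the vertices of $Q$ to $\Z^{n+1}$, and call a
vertex a \emph{source} of $\h$ if every arrow into it is zero on $\h$. Two
incomparable sources would violate the linkage axiom at their coordinatewise
minimum. So the sources form a periodic chain, with, say, $m$ vertices in a
period. Near $\h$, a point of $\lp(\g)$ is then a solution of
\begin{equation}\label{key}
f_i(x_i)=y_i\,x_{i+1},\qquad i\in\Z/m\Z,
\end{equation}
where the $x_i$ are vectors, the $y_i$ are scalars and the $f_i$ are the maps
of $\g$ between consecutive sources. We use \eqref{key} twice. Solving it by
substitution leaves the single equation $y_0\cdots y_{m-1}=0$, which gives (1).
Read as relations among the sections $x_i$, the same equations lift all the
relations among the generators of the ideal of $Z(\h)$. That is flatness, and
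gives (2). Both steps work unchanged over a discrete valuation ring, which
gives (3).

The proof in \cite{II} is considerably longer. It obtains a generating polygon
by a five-step modification of circuits (\S3), finds the components by explicit
degenerations (\S6), builds auxiliary nets and verifies their axioms (\S7), and
decomposes them by a theorem of \cite{I} in order to count equations (\S8).
Reducedness is then deduced from the Cohen--Macaulay property, and flatness
from reducedness and a computation in a Grothendieck group (\S10). More
recently, De Le\'on, Esteves and Vital \cite{DEV} showed that $\lp(\g)$ has
simple normal crossings, by realizing it as a Mustafin variety when $\g$ is
generated by a polygon, and locally as one in general. Our proof uses no
result of \cite{I}, \cite{II} or \cite{DEV}, and no theorem on Mustafin
varieties. Its main outside input is the local criterion for flatness.

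Several ingredients are borrowed. Polygons, hulls and shadows come from
\cite{I,II}, and Lemmas~\ref{extend} and \ref{types} adapt the arguments for
\cite{II}, Props.~5.2 and 10.2. The normal crossings form of $\lp(\g)$ is known
from \cite{DEV}, and a monomial equation already appears in the proof of
\cite{II}, Lem.~8.1. The chart in Theorem~\ref{local} is the classical one for
a simplex of lattices, as in Mustafin \cite{Mu} and Faltings \cite{Fa}; see
also \cite{CHSW,HL,HZ}. Checking flatness by lifting relations is a standard
device of deformation theory \cite{Ar}. Our contribution is the proof of
Theorem~\ref{chain}, the direct passage from it to the chart, and the use of
\eqref{key} to prove flatness. We do not revisit the side results of \cite{II},
such as the classification for $n=2$ or the map to the dual net.

The note is organized as follows. Section~\ref{nets} rewrites the definitions
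in coordinates, and Section~\ref{simple} shows that the sources form a chain.
Section~\ref{open} produces the open subschemes of $\lp(\g)$ on which we
compute. Statements (1), (2) and (3) are proved in
Sections~\ref{hypersurface}, \ref{divisors} and \ref{smoothings},
respectively. Section~\ref{secexample} contains the example.

\section{Linked nets in coordinates}\label{nets}

Let $Q$ be a quiver whose arrows are sorted into types, indexed by
$T:=\{0,\dots,n\}$. Let $e_c$, for $c\in T$, be the standard basis of $\Z^T$,
and put $\one:=\sum e_c$. The \emph{type} of a path is the vector in $\Z^T$
that counts its arrows of each type. A path is \emph{admissible} if its type
has a zero entry, and a \emph{minimal circuit} if its type is $\one$.

We assume $Q$ is a \emph{$\Z^n$-quiver}: each vertex emits a single arrow of
each type, admissible paths lead from any vertex to any other, and two paths
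with a common origin have a common end precisely when their types differ by a
multiple of $\one$. Recording the types of paths from a fixed origin thus
identifies the vertex set with $\Z^T/\Z\one$, the arrow of type $c$ going from
$u$ to $u+e_c$.

We work in $\Z^T$, ordered coordinatewise. Anything attached to a vertex is
attached to each of its lifts. A set of vertices is identified with its
preimage in $\Z^T$, and is called \emph{finite} if it is finite modulo $\one$.

Let $\g$ be a representation of $Q$ by $k$-vector spaces, or by coherent
sheaves on a $k$-scheme, with objects $V_u$ and a map $\vp_\gamma$ for each
path $\gamma$. It is a \emph{linked net} if:
\begin{enumerate}
\item $\vp_\gamma$ is a scalar multiple of $\vp_\delta$ whenever $\delta$ is
admissible and has the same origin and end as $\gamma$;
\item minimal circuits give the zero map;
\item $\Ker\vp_\gamma\cap\Ker\vp_\delta=0$ whenever $\gamma$ and $\delta$ are
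admissible, have the same origin and share no arrow type.
\end{enumerate}

Two paths with the same origin and type give maps that differ by a nonzero
scalar. Indeed, one is obtained from the other by repeatedly transposing
consecutive arrows of distinct types, and the two paths of length two in such a
transposition are both admissible (if $n\geq2$) or both minimal circuits (if
$n=1$). So for $u\leq v$ the paths of type $v-u$ from $u$ define a map
$\vp^u_v\colon V_u\to V_v$, up to a nonzero scalar. Up to such scalars,
$\vp^v_w\vp^u_v=\vp^u_w$ for $u\leq v\leq w$. In particular $\vp^u_v=0$ if
$u+\one\leq v$. If $u$ and $v$ are incomparable and $w:=\min(u,v)$, then $u-w$
and $v-w$ are nonzero with disjoint supports, so the third axiom gives
\begin{equation}\label{linked}
\Ker\vp^w_u\cap\Ker\vp^w_v=0.
\end{equation}
The net is \emph{exact} if
\begin{equation}\label{exact}
\Ker\vp^v_{u+\one}=\Img\vp^u_v\qquad\text{whenever }u\leq v\leq u+\one.
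\end{equation}
(For $v=u$ and $v=u+\one$ this always holds.)

A linked net of vector spaces is \emph{pure} if the $V_u$ share a finite
dimension, called its \emph{dimension}, and \emph{simple} if that dimension
is~1. It is \emph{generated} by a set of vertices $H$ if each $V_v$ is the sum
of the $\Img\vp^u_v$ with $u\in H$ and $u\leq v$, and \emph{finitely generated}
if $H$ can be taken finite. All these properties survive extension of the base
field.

\begin{Def}
A nonempty set of vertices $S$ is \emph{convex} if $\max(u,v)\in S$ for all
$u,v\in S$. In that case the elements of $S$ below a given $u\in\Z^T$ have a
largest one, the \emph{shadow} $\sigma_S(u)$ of $u$.
\end{Def}

The map $\sigma_S$ preserves the order and commutes with translation by $\one$,
and $\sigma_S\sigma_{S'}=\sigma_S$ for convex $S\subseteq S'$. Every finite set
lies in a finite convex one, namely $\{u\,|\,u_c-u_d\leq N\text{ for all
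}c,d\}$ for large $N$. The hull $P(S)$ of \cite{II} consists of the $v$ such
that for each $c$ there is $z\in S$ with $z\leq v$ and $z_c=v_c$, that is, of
the maxima of elements of $S$. So convexity is the condition $P(S)=S$ used
there.

If $\g$ is pure and generated by a convex set $H$, then
\begin{equation}\label{iso}
\vp^{\sigma_H(v)}_v\text{ is an isomorphism for every }v.
\end{equation}
Indeed, each $\vp^u_v$ with $u\in H$ factors through this map, which is
therefore surjective.

\section{Sources of simple linked nets}\label{simple}

\begin{Def}
We call $v$ a \emph{source} of a simple linked net if $\vp^u_v=0$ for every
$u<v$.
\end{Def}

\begin{theorem}\label{chain}
Let $\h$ be a simple linked net generated by a finite convex set $H$. Then its
set of sources $C$ is a nonempty totally ordered subset of $H$, and
$\vp^{\sigma_C(v)}_v\neq0$ for every $v$.
\end{theorem}

\begin{proof}
If two sources $u,v$ were incomparable, both maps in \eqref{linked} would be
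zero. So $C$ is totally ordered. By \eqref{iso}, a source $v$ satisfies
$v=\sigma_H(v)\in H$.

Given any $v$, consider the $u\in H$ with $u\leq v$ and $\vp^u_v\neq0$. One of
them is $\sigma_H(v)$. There are finitely many, because each vertex has just
one lift $u$ with $u\leq v$ and $u+\one\not\leq v$. A minimal such $u$ is a
source: if $\vp^w_u\neq0$ with $w<u$, then $\sigma_H(w)$ would be a smaller
one, by \eqref{iso}. So $C$ is nonempty, hence convex. Finally,
$u\leq\sigma_C(v)\leq v$, so the nonzero map $\vp^u_v$ factors through
$\vp^{\sigma_C(v)}_v$.
\end{proof}

Since $C$ is invariant under translation by $\one$, we may list it as
\begin{equation}\label{list}
\cdots<v_0<v_1<\cdots,\qquad v_{i+m}=v_i+\one,
\end{equation}
where $m\geq1$ is the number of vertices in $C$. In the language of \cite{II},
these vertices form an oriented polygon generating $\h$.

\section{Open subschemes of the linked projective space}\label{open}

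From now on $\g$ is a pure linked net of dimension $r+1\geq1$ over $k$,
generated by a finite convex set $H$. To treat $\g$ and its smoothings at once,
we fix a pair $(R,t)$, which is either $(k,0)$ or a discrete valuation ring
with residue field $k$ and a uniformizer. Put $B:=\Spec R$.

\begin{Def}
A \emph{model} of $\g$ over $R$ is a representation $\M$ of $Q$ by free
$R$-modules $M_u$ of rank $r+1$, with $\M\otimes_Rk=\g$, such that paths with
the same origin and type give maps that differ by a unit of $R$, and each
minimal circuit gives multiplication by $t$.
\end{Def}

Thus $\g$ is its own model over $k$, the only case needed for Statements (1)
and (2) of Theorem~\ref{main}. Fix a model $\M$. Its maps $\vp^u_v$ are defined
up to units, and \eqref{iso} holds for them by Nakayama's lemma.

For a convex set $S$, an \emph{$S$-family} over a $B$-scheme $Y$ is a choice of
a line subbundle $\ell_u\subseteq M_u\otimes\mathcal O_Y$ for each vertex of
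$S$, such that $\vp^u_v(\ell_u)\subseteq\ell_v$ for all $u\leq v$ in $S$. If
$S$ is finite, the $S$-families are parameterized by the closed subscheme
$\lp_S(\M)$ of the product of the $\p(M_u)$, one for each vertex of $S$,
defined by the equations $\vp^u_v(x_u)\wedge x_v=0$. Put $\lp(\M):=\lp_H(\M)$.
Its closed fiber $\lp(\g)$ is the \emph{linked projective space}, with the
scheme structure of \cite[\S5]{II}.

\begin{Lem}\label{extend}
Let $S\subseteq S'$ be convex sets and $\sigma:=\sigma_S$. Consider only
families such that, for each $u\in S'$, the restriction of $\vp^{\sigma(u)}_u$
to $\ell_{\sigma(u)}$ vanishes at no point of $Y$. Then each such $S$-family
extends to a unique $S'$-family, given by
$\ell_u=\vp^{\sigma(u)}_u(\ell_{\sigma(u)})$.
\end{Lem}

\begin{proof}
The right-hand side is a line subbundle, so the formula is forced. It does
define an $S'$-family: if $u\leq v$, then $\sigma(u)\leq\sigma(v)$, whence
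\[
\vp^u_v(\ell_u)=\vp^{\sigma(v)}_v\vp^{\sigma(u)}_{\sigma(v)}(\ell_{\sigma(u)})
\subseteq\vp^{\sigma(v)}_v(\ell_{\sigma(v)})=\ell_v.\qedhere
\]
\end{proof}

We apply the lemma twice. For $H\subseteq\Z^T$ its condition is void, by
\eqref{iso}. So $\lp(\M)$ parameterizes the families of subrepresentations of
$\M$ of pure dimension~1, and does not depend on $H$.

Next let $S$ be any finite convex set, and enlarge $H$ so that $S\subseteq H$.
For this inclusion the lemma imposes finitely many open conditions. They define
an open subscheme $U_S\subseteq\lp(\M)$ such that
\begin{equation}\label{embedding}
\text{the projection }U_S\longrightarrow\lp_S(\M)\text{ is an open embedding.}
\end{equation}
Since $\sigma_S\sigma_H=\sigma_S$, on $U_S$ we have
$\ell_u=\vp^{\sigma_S(u)}_u(\ell_{\sigma_S(u)})$ for all $u\in\Z^T$. Thus $U_S$
is the locus of subrepresentations generated by $S$. If $S$ is a single vertex
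$v$, we write $U_v$; it is an open subscheme of $\p(M_v)$.

Now let $p$ be any point of the scheme $\lp(\g)$, with residue field $\kappa$.
It corresponds to a subrepresentation $\h\subseteq\g\otimes_k\kappa$ consisting
of lines $W_u$. This is a simple linked net, generated by $H$ because of
\eqref{iso}. List its set of sources $C$ as in \eqref{list}. By
Theorem~\ref{chain},
\[
p\in U_C.
\]
For each $i\in\Z/m\Z$, fix a path of type $v_{i+1}-v_i$ from $v_i$, and let
$f_i$ denote its map in whichever representation is being considered. Any $m$
consecutive ones among these paths form a minimal circuit. Since $v_{i+1}$ is a
source, $f_i(W_{v_i})=0$. We keep this notation for the rest of the note.

\section{\texorpdfstring{$\lp(\g)$}{LP(V)} is locally a hypersurface}
\label{hypersurface}

\begin{theorem}\label{local}
If $\g$ is exact, then a neighborhood of $p$ in $\lp(\M)$ is $B$-isomorphic to
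an open subscheme of
\[
\Spec R[y_0,\dots,y_r]/(y_0\cdots y_{m-1}-t),
\]
in such a way that $y_0,\dots,y_{m-1}$ vanish at $p$.
\end{theorem}

\begin{proof}
By \eqref{embedding} we may replace $\lp(\M)$ by $\lp_C(\M)$, which is defined
by the conditions $f_i(\ell_{v_i})\subseteq\ell_{v_{i+1}}$. Write
$M_i:=M_{v_i}$ and $V_i:=V_{v_i}$, with indices in $\Z/m\Z$. Let $f$ be the
endomorphism of $\bigoplus M_i$ given by the $f_i$. Then $f^m=t$.

\smallskip
{\bf Step 1.} All the $M_i$ can be identified with one free module
$E=\bigoplus_{j\in\Z/m\Z}E_j$ so that $f_i$ is multiplication by $t$ on $E_i$
and the identity on the other summands.
\smallskip

Let $E_j\subseteq M_{j+1}$ be spanned by lifts of a basis of a complement
$\overline E_j$ to $f(V_j)$ in $V_{j+1}$. Let $\theta_i\colon E\to M_i$ act as
$f^a$ on $E_{i-1-a}$, for $0\leq a<m$. We claim $\theta_i$ is an isomorphism.
By Nakayama's lemma we may check this modulo $t$, where $f^m=0$. Surjectivity
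follows by iterating $V_i=\overline E_{i-1}+f(V_{i-1})$. For injectivity,
suppose $\sum_af^a(\epsilon_a)=0$ with $\epsilon_a\in\overline E_{i-1-a}$ not
all zero, and let $b$ be least with $\epsilon_b\neq0$. Applying $f^{m-1-b}$
gives $f^{m-1}(\epsilon_b)=0$. By \eqref{exact}, $\epsilon_b$ lies in the image
of $f$, against the choice of $\overline E_{i-1-b}$. This proves the claim.
Finally, $f_i\theta_i$ equals $\theta_{i+1}$ on $E_j$ for $j\neq i$, and
$t\theta_{i+1}$ on $E_i$.

\smallskip
{\bf Step 2.} We solve \eqref{key}.
\smallskip

Since $f_i(W_{v_i})=0$, we have $W_{v_i}\subseteq E_i\otimes_R\kappa$. Choose a
basis of $E_i$, and one of its coordinates $\lambda_i$ that is nonzero on
$W_{v_i}$. Consider the neighborhood of $p$ on which each $\ell_{v_i}$ has a
generator $x_i$, with components $x_{i,j}$ along the $E_j$, such that
$\lambda_i(x_{i,i})=1$. The $x_i$ are unique, and so are the functions $y_i$
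with $f_i(x_i)=y_ix_{i+1}$, which vanish at $p$. So this neighborhood is the
scheme of solutions $(x,y)$ of
\[
\lambda_j(x_{j,j})=1,\qquad
x_{i,j}=y_i\,x_{i+1,j}\quad(i\neq j),\qquad
t\,x_{j,j}=y_j\,x_{j+1,j}.
\]
The middle equations amount to
\[
x_{j-a,j}=y_{j-a}\cdots y_{j-1}\,x_{j,j}\qquad(0<a<m),
\]
and thus eliminate the $x_{i,j}$ with $i\neq j$. The last equations then read
$(y_0\cdots y_{m-1}-t)\,x_{j,j}=0$. As $\lambda_j(x_{j,j})=1$, they are
equivalent to $y_0\cdots y_{m-1}=t$. The remaining $r+1-m$ coordinates of the
$x_{j,j}$ are free; call them $y_m,\dots,y_r$.
\end{proof}

\begin{theorem}\label{lci}
If $\g$ is exact, then $\lp(\g)$ is a reduced local complete intersection of
pure dimension $r$. Its irreducible components are the closures of the nonempty
$U_v\subseteq\lp(\g)$, and are rational. Its nonsingular points are those for
which $\h$ is exact.
\end{theorem}

\begin{proof}
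Take $R=k$ in Theorem~\ref{local}. Near $p$, the scheme $\lp(\g)$ is a reduced
union of $m$ coordinate hyperplanes in $\mathbb A^{r+1}_k$, all containing $p$.
This gives the first assertion. It also shows that the nonsingular locus is
dense, and contains $p$ if and only if $m=1$.

By Theorem~\ref{chain}, $p\in U_v$ if and only if $v$ is the only source of
$\h$. So the nonsingular locus is the disjoint union of the $U_v$. Each is open
in $\lp(\g)$ and in $\p(V_v)$, which gives the second assertion.

If $m\geq2$, then $\vp^{v_0}_{v_1}$ and $\vp^{v_1}_{v_0+\one}$ both vanish on
$\h$, so $\h$ is not exact. If $m=1$ and $u\leq v\leq u+\one$, then
$\sigma_C(v)$ equals $\sigma_C(u)$ or $\sigma_C(u+\one)$. By
Theorem~\ref{chain}, one of $\vp^u_v$ and $\vp^v_{u+\one}$ is then an
isomorphism on $\h$. The other is zero, so \eqref{exact} holds.
\end{proof}

\section{Families of divisors}\label{divisors}

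Let $X$ be a reduced projective $k$-scheme and $\mathfrak L$ a linked net of
line bundles $L_u$ on $X$. Assume $\mathfrak L$ is \emph{maximal}, that is, the
map of each arrow vanishes at exactly one of the generic points of $X$.

\begin{Lem}\label{types}
The irreducible components of $X$ can be labeled $X_0,\dots,X_n$ so that
$\vp^u_v\colon L_u\to L_v$ vanishes at the generic point of $X_c$ if and only
if $u_c<v_c$.
\end{Lem}

\begin{proof}
Let $X(u,c)$ be the component on which $\vp^u_{u+e_c}$ vanishes. Let $d\neq c$.
Then $X(u,c)\neq X(u,d)$ by \eqref{linked}, while the two factorizations of
$\vp^u_{u+e_c+e_d}$ give
\[
\{X(u,c),\,X(u+e_c,d)\}=\{X(u,d),\,X(u+e_d,c)\}.
\]
Hence $X(u+e_d,c)=X(u,c)$. Since $\one$ and the $e_d$ with $d\neq c$ generate
the group $\Z^T$, the component $X_c:=X(u,c)$ is independent of $u$. The $X_c$
are distinct, and they cover $X$ because minimal circuits give the zero map.
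\end{proof}

Assume now that $\mathfrak L$ is exact and $\g\subseteq H^0(X,\mathfrak L)$.
Let $\mathcal X\to B$ be flat and projective with closed fiber $X$. Suppose
$\mathfrak L$ extends to a representation of $Q$ by line bundles $\mathcal L_u$
on $\mathcal X$, and that $\M$ is a subrepresentation of its global sections,
lifting the inclusion of $\g$. For $R=k$ this just means $\mathcal X=X$ and
$\M=\g$.

Put $\mathcal P:=\lp(\M)$. Let $\mathcal Z\subseteq\mathcal X\times_B\mathcal P$
be the intersection, over all vertices $u$, of the zero schemes of the
tautological maps $\ell_u\to\mathcal L_u$. Its fiber over $p$ is $Z(\h)$, the
common zero scheme of the sections in $\h$.

We use the local criterion for flatness \cite[Thm.~6.8]{Ei}: if $A\to D$ is a
local homomorphism of Noetherian local rings and $\kappa$ is the residue field
of $A$, then a finite $D$-module $N$ with $\Tor_1^A(N,\kappa)=0$ is flat over
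$A$.

\begin{proposition}\label{flat}
If each $X_c\otimes_k\kappa$ is integral, then $\mathcal Z$ is flat over
$\mathcal P$ at every point above $p$.
\end{proposition}

\begin{proof}
The scheme $X_\kappa:=X\otimes_k\kappa$ is reduced, because the injection
$\mathcal O_X\to\prod\mathcal O_{X_c}$ remains injective after extension of
scalars. Its generic points are the generic points $\xi_c$ of the
$X_c\otimes_k\kappa$, and Lemma~\ref{types} and \eqref{exact} continue to hold
on it.

Choose generators $x_i$ of the $\ell_{v_i}$ near $p$, for $i\in\Z/m\Z$. Then
$f_i(x_i)=y_ix_{i+1}$ for functions $y_i$ vanishing at $p$. Since $p\in U_C$,
the $x_i$ cut out $\mathcal Z$ over a neighborhood of $p$. Let $s_i$ be the
section they induce on $X_\kappa$, which spans $W_{v_i}$. Let $I_i\subseteq T$
be the support of $v_{i+1}-v_i$. The $I_i$ partition $T$, because
$v_m=v_0+\one$.

\smallskip
{\bf Step 1.} We have $s_i(\xi_c)\neq0$ if and only if $c\in I_i$.
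\smallskip

If $c\notin I_i$, then $f_i$ is nonzero at $\xi_c$ and kills $s_i$, so
$s_i(\xi_c)=0$. If $c\in I_i$, put $u:=v_i+\one-e_c$. Then $v_i\leq u$ and
$v_{i+1}\not\leq u$, so $\sigma_C(u)=v_i$. By Theorem~\ref{chain}, the section
$\vp^{v_i}_u(s_i)$ is nonzero. It vanishes at $\xi_d$ for all $d\neq c$ by
Lemma~\ref{types}. As $X_\kappa$ is reduced, it does not vanish at $\xi_c$, and
so neither does $s_i$.

\smallskip
{\bf Step 2.} Every local relation among the $s_i$ lifts to one among the
$x_i$.
\smallskip

Let $A$ be the local ring of $\mathcal P$ at $p$, and $D$ that of
$\mathcal X\times_B\mathcal P$ at a point above $p$. Then
$\overline D:=D\otimes_A\kappa$ is a local ring of $X_\kappa$. Trivializing the
$\mathcal L_{v_i}$, view $x_i$ as an element of $D$ and $f_i$ as multiplication
by some $g_i\in D$. We have the relations
\begin{equation}\label{relations}
g_i\,x_i-y_i\,x_{i+1}=0,
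\end{equation}
which reduce in $\overline D$ to $\overline g_is_i=0$. It is enough to show
that $\sum a_is_i=0$ in $\overline D$ forces $a_i\in(\overline g_i)$ for each
$i$.

By Step~1, $a_i$ vanishes at each generic point $\xi_c$ of $\Spec\overline D$
with $c\in I_i$. By Lemma~\ref{types}, $\vp^{v_{i+1}}_{v_i+\one}$ vanishes at
the other generic points. Since $\overline D$ is reduced, this map kills $a_i$,
viewed as a germ of a section of $L_{v_{i+1}}$. By \eqref{exact}, $a_i$ lies in
the image of $f_i$, that is, in $(\overline g_i)$.

\smallskip
To conclude, let $J\subseteq D$ be the ideal generated by the $x_i$. Step~2
says that $J\otimes_A\kappa\to\overline D$ is injective. As $D$ is flat over
$A$, we get $\Tor_1^A(D/J,\kappa)=0$, and the local criterion applies.
\end{proof}

\begin{theorem}\label{hilb}
The family $\mathcal Z$ defines a $B$-morphism
$\zeta\colon\mathcal P^\circ\to\Hilb_{\mathcal X/B}$ on an open subscheme
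$\mathcal P^\circ\subseteq\mathcal P$ containing all the $k$-points of
$\lp(\g)$. If the $X_c$ are geometrically integral, then
$\mathcal P^\circ=\mathcal P$.
\end{theorem}

\begin{proof}
The nonflat locus of a finite type morphism of Noetherian schemes is closed
\cite[Thm.~24.3]{Ma}, and $\mathcal Z\to\mathcal P$ is proper. So the points of
$\mathcal P$ over which $\mathcal Z$ is flat form an open subscheme
$\mathcal P^\circ$. By Proposition~\ref{flat}, it contains the $k$-points. If
the $X_c$ are geometrically integral, it contains the whole closed fiber, and
hence equals $\mathcal P$, since $\mathcal P$ is proper over the local scheme
$B$.
\end{proof}

For $R=k$ this gives Statement~(2) of Theorem~\ref{main}. Neither the exactness
of $\g$ nor the reducedness of $\lp(\g)$ was needed for it.

\section{Limits along smoothings}\label{smoothings}

Let $R$ be a discrete valuation ring, and $\mathcal X\to B$ a \emph{regular
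smoothing} of a connected $X$: it is flat and projective, $\mathcal X$ is
regular and the closed fiber is $X$. Let $(L_\eta,V_\eta)$ be a linear series
of rank $r$ on the generic fiber. Extend $L_\eta$ to a line bundle $\mathcal L$
on $\mathcal X$, and for $u\in\Z^T$ put
\[
\mathcal L_u:=\mathcal L\big(\textstyle\sum u_cX_c\big),\qquad
M_u:=V_\eta\cap H^0(\mathcal X,\mathcal L_u).
\]
The $M_u$ are lattices in $V_\eta$, and $M_u/tM_u$ injects into
$H^0(X,\mathcal L_u|_X)$. Since $t$ has divisor $\sum X_c$, multiplication by
$t$ identifies $\mathcal L_{u+\one}$ with $\mathcal L_u$, and $M_{u+\one}$ with
$M_u$. The inclusions $\mathcal L_u\subseteq\mathcal L_{u+e_c}$ thus make the
$\mathcal L_u$ and the $M_u$ into representations of $Q$. In both, paths with
the same origin and type give the same map, and minimal circuits give $t$.

To say that $\mathfrak g=(Q,\mathfrak L,\g)$ \emph{arises} from
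$(L_\eta,V_\eta)$ is to say that $\mathfrak L$ and $\g$ are the reductions of
these two representations modulo $t$. Conditions (a)--(c) remain in force, as
hypotheses of Theorem~\ref{main}. (That every degeneration satisfies them is
shown in \cite[\S3]{I}.) So the $M_u$ form a model $\M$ of $\g$, and we are in
the setting of Section~\ref{divisors}.

Over the generic point of $B$ all the maps are isomorphisms. Hence the generic
fiber of $\mathcal P=\lp(\M)$ is $\p(V_\eta)$, and $\mathcal Z$ restricts over
it to the family of divisors of the series.

\begin{theorem}\label{limit}
Let $\mathfrak g$ arise from $(L_\eta,V_\eta)$.
\begin{enumerate}
\item Suppose the $X_c$ are geometrically integral. Let $\Lambda$ be the closed
fiber of the closure of the image of $\p(V_\eta)$ in $\Hilb_{\mathcal X/B}$.
Then the scheme-theoretic image of $\lp(\g)\to\Hilb_X$ is
$\Lambda_{\mathrm{red}}$.
\item For arbitrary $X$, the $Z(\h)$ given by the $k$-points of $\lp(\g)$ are
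exactly the flat limits of the divisors $Z(s)$ with
$0\neq s\in V_\eta\otimes_RR'$, where $R'$ ranges over the discrete valuation
rings dominating $R$ with the same residue field.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{local}, $t$ is a nonzerodivisor on $\mathcal P$, so
$\p(V_\eta)$ is dense in $\mathcal P$. In case (1), $\zeta$ is defined on all
of $\mathcal P$, which is proper over $B$. So $\zeta(\mathcal P)$ is the
closure of $\zeta(\p(V_\eta))$. Taking closed fibers, $\zeta(\lp(\g))=\Lambda$
as sets. Since $\lp(\g)$ is reduced by Theorem~\ref{lci}, so is its
scheme-theoretic image.

As for (2), by properness each $[s]$ extends to a morphism
$\Spec R'\to\mathcal P$. The closed point goes to a $k$-point $\h$, so the
morphism factors through $\mathcal P^\circ$. The pullback of $\mathcal Z$ is
then flat over $R'$, with fibers $Z(s)$ and $Z(\h)$. Conversely, every
$k$-point is reached in this way. Indeed, take $R':=R[\tau]/(\tau^m-t)$, put
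$y_0=\cdots=y_{m-1}=\tau$ in the chart of Theorem~\ref{local}, and lift the
other coordinates of the point arbitrarily.
\end{proof}

Theorems~\ref{lci}, \ref{hilb} and \ref{limit} together prove
Theorem~\ref{main}.

\section{Example}\label{secexample}

The following example shows that the hypothesis on the components of $X$ cannot
be omitted from Theorem~\ref{main}.

\begin{Exa}\label{example}
Let $k=\mathbb R$, and let $\mathcal X\subset\p^2_{\mathbb R[[t]]}$ be given by
\[
z(x^2+y^2)+t(x^3+z^3)=0.
\]
The closed fiber $X$ is connected and reduced, with two irreducible components,
$z=0$ and $x^2+y^2=0$. Since $x^3+z^3$ does not vanish at the singular points
of $X$, the scheme $\mathcal X$ is regular. Let $\mathfrak g$ arise from
$\mathcal L:=\mathcal O(1)$ and the series spanned by $x,y,z$. It satisfies
(a)--(c) by \cite[\S3]{I}.

The space $V_0$ at the origin consists of the real linear forms, and only the
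multiples of $z$ vanish on a component of $X$. By Lemma~\ref{types}, the
admissible paths from the origin thus have kernel $0$ or $\mathbb Rz$ on $V_0$.
So $\lp(\g)$ contains the open subscheme $U_0=\p(V_0)-\{[z]\}$. If $\h$
corresponds to a real point $[s]$ of $U_0$, then $Z(\h)=Z(s)$, of length~3.

Suppose a morphism $U_0\to\Hilb_X$ took these values at the real points. As
these points are Zariski dense, it would send every complex line not contained
in $X_{\mathbb C}$ to its intersection with $X_{\mathbb C}$. Let $\Gamma$ be
the subscheme of length~3 assigned to the line $x+iy=0$, and let $q$ be any
point of that line. The subscheme assigned to a general line through $q$
contains $q$, and this is a closed condition, so $q\in\Gamma$. Then $\Gamma$
contains a whole line, which is absurd.
\end{Exa}

\end{document}
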